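\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem*{TheoA}{Theorem A}
\newtheorem*{TheoB}{Theorem B}
\newtheorem*{TheoC}{Theorem C}
\def\1{\mathbf{1}}
\def\H{\mathcal{H}}
\def\h{\mathsf{h}}
\def\E{\mathcal{E}}
\def\M{\mathcal{M}}
\def\U{\mathcal{U}}
\def\BMO{\mathcal{BMO}}
\def\bmo{\mathsf{bmo}}

\begin{document}

\title[Noncommutative $\H_1$ in continuous time]{Noncommutative $\H_1$ spaces \\ in continuous time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\M,\tau)$ be a noncommutative probability space with a filtration indexed by $[0,1]$. Junge and Perrin defined the associated Hardy spaces as completions and left several problems open at $p=1$. We solve these problems. The Hardy space $\H_1$ and the conditioned Hardy space $\h_1^c$ embed injectively into $L_1(\M)$. An integrable martingale belongs to $\H_1^c$ as soon as its column square functions along finite partitions are bounded in $L_1(\M)$, and $\H_1$ has a similar description. Hence the Davis and Burkholder decompositions at $p=1$ are identities between subspaces of $L_1(\M)$. We also show that the norm of $\BMO^c$ is not equivalent to the limit of the discrete norms, and we give a formula to replace that limit. The proofs combine algebraic atomic decompositions with a truncation that respects the operator order.
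\end{abstract}

\maketitle

\section*{{\bf Introduction}}

In classical probability, many questions about the martingale space $H_1$ are reduced to the square integrable case by stopping \cite{DM}. Noncommutative martingales have no paths, and this reduction is not available. Their Hardy spaces were introduced by Pisier and Xu \cite{PX} in discrete time and by Junge and Perrin \cite{JP} in continuous time. The memoir \cite{JP} establishes the Burkholder-Gundy and Burkholder-Rosenthal inequalities for $1<p<\infty$. Hong, Junge and Parcet \cite{HJP2} later added asymmetric maximal inequalities and algebraic atomic decompositions.

At $p=1$, Junge and Perrin proved duality and interpolation theorems and a Davis decomposition. However, some of the spaces involved were only known as abstract completions. It was not known whether a nonzero element of such a space could have zero as its underlying martingale. The purpose of this paper is to settle this and the related questions in the appendix of \cite{JP}.

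Let $\M$ be a von Neumann algebra with a normal faithful tracial state $\tau$. Let $(\M_t)_{0\le t\le 1}$ be an increasing family of von Neumann subalgebras with $\M_1=\M$, and let $\E_t$ be the trace preserving conditional expectations. The initial value only contributes a direct summand to each space below, so we work in
$$L_p^\circ=\{x\in L_p(\M):\E_0x=0\}.$$
Let $\Sigma$ be the set of finite partitions of $[0,1]$. Fix an ultrafilter $\U$ on $\Sigma$ which contains $\{\sigma:\sigma\supset\sigma_0\}$ for every $\sigma_0\in\Sigma$. Given $\sigma\in\Sigma$, the index $t$ runs over its nonzero points, $t^-$ is the preceding point, and $d_t=d_t^\sigma=\E_t-\E_{t^-}$. Put $S_\sigma(x)=(\sum_t|d_tx|^2)^{1/2}$ and
$$\|x\|_{H_1^c(\sigma)}=\|S_\sigma(x)\|_1,\quad \|x\|_{h_1^c(\sigma)}=\Big\|\Big(\sum_t\E_{t^-}|d_tx|^2\Big)^{\frac12}\Big\|_1,\quad V_\sigma(x)=\sum_t\|d_tx\|_1.$$
We use the second norm only for $x\in L_2^\circ$. Row norms are obtained by taking adjoints, and $H_1(\sigma)=H_1^c(\sigma)+H_1^r(\sigma)$.

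Following \cite{JP}, the spaces $\H_1^c$, $\h_1^c$ and $\H_1$ are the completions of $L_2^\circ$ for the norms
$$\|x\|_{\H_1^c}=\lim_{\sigma,\U}\|x\|_{H_1^c(\sigma)},\qquad \|x\|_{\h_1^c}=\lim_{\sigma,\U}\|x\|_{h_1^c(\sigma)},$$
$$\|x\|_{\H_1}=\inf\big\{\|y\|_{\H_1^c}+\|z\|_{\H_1^r} : x=y+z,\ y,z\in L_2^\circ\big\}.$$
These norms are dominated by the $L_2$ norm, so bounded elements are dense in each completion. The last space is the sum $\H_1^c\boxplus\H_1^r$ of \cite{JP}. We also write $V(x)=\sup_\sigma V_\sigma(x)$ and $\h_1^d=\{x\in L_1^\circ:V(x)<\infty\}$.

Each completion maps naturally into $L_1(\M)$, and for $\H_1^c$ this map is known to be injective. Junge and Perrin asked whether the same is true for $\H_1$ and for $\h_1^c$. These are Problems 5.53 and 5.54 in the arXiv version of \cite{JP}. Throughout, $C$ denotes an absolute constant whose value may change.

\begin{TheoA}
The following results hold for every filtration $(\M_t)_{0\le t\le1}$.
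\begin{itemize}
\item[i)] The natural map $\h_1^c\to L_1(\M)$ is injective.
\item[ii)] The natural map $\H_1\to L_1(\M)$ is injective.
\item[iii)] Every $x\in L_2^\circ$ is a sum $x=g+k+b$ of elements of $L_2^\circ$, each with $L_2$ norm at most $5\|x\|_2$, such that
$$\|g\|_{\h_1^c}+\|k\|_{\h_1^r}+V(b)\le C\sup_{\sigma\in\Sigma}\|x\|_{H_1(\sigma)}.$$
\end{itemize}
\end{TheoA}

Junge and Perrin suggested approaching Theorem Aii through a decomposition which controls two norms at once. For $1<p<2$ such decompositions come from the work of Randrianantoanina \cite{R}. At $p=1$ the closest result is due to Randrianantoanina, Wu and Xu \cite{RWX}, who constructed a Davis decomposition of the discrete column space with simultaneous $L_2$ control. Our Lemma \ref{correct} handles rows and columns together. It starts from an arbitrary decomposition and corrects it without increasing the diagonal part, which is the feature needed for Theorem Ai.

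We may now regard all these completions as subspaces of $L_1(\M)$ and ask which operators they contain. Another question left open in \cite{JP} is whether $\H_1^c$ contains every integrable martingale with finite $\H_1^c$ norm. We answer it and describe the other spaces as well.

\begin{TheoB}
Let $x\in L_1^\circ$. The following results hold with equivalent norms.
\begin{itemize}
\item[i)] $x\in\H_1^c$ if and only if $\sup_\sigma\|x\|_{H_1^c(\sigma)}<\infty$. In that case the family $(S_\sigma(x))_{\sigma\in\Sigma}$ is uniformly integrable.
\item[ii)] $x\in\H_1$ if and only if $\sup_\sigma\|x\|_{H_1(\sigma)}<\infty$.
\item[iii)] $x\in\h_1^c$ if and only if $x$ is the $L_1$ limit of a sequence $(x_n)$ in $L_2^\circ$ such that $\sup_n\|x_n\|_{h_1^c(\sigma_n)}<\infty$ for some partitions $\sigma_n$.
\item[iv)] As sums of subspaces of $L_1(\M)$, we have
$$\H_1^c=\h_1^c+\h_1^d,\qquad \H_1=\H_1^c+\H_1^r=\h_1^c+\h_1^r+\h_1^d.$$
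\end{itemize}
\end{TheoB}

A form of the first identity in iv), with $\h_1^c$ replaced by its image in $L_1(\M)$, appears in \cite{JP}. The difficulty in Theorem B is that the discrete decompositions of $x$ are only bounded in $L_1$, so they need not have weak limits. The arguments in \cite{JP,HJP2} gain compactness by passing to a slightly larger exponent, which is impossible for a general $x\in L_1$. We truncate the decompositions instead. An algebraic atomic decomposition shows that the discarded part is small in measure, and we prove that it does not contribute to the variation of the limit.

The remaining question concerns the dual space $\BMO^c$ of $\H_1^c$. Put
$$\|x\|_{BMO^c(\sigma)}=\max_{t}\big\|\E_t|x-\E_{t^-}x|^2\big\|_\infty^{\frac12},\qquad \|x\|_{\bmo^c}=\sup_{0\le s\le1}\big\|\E_s|x-\E_sx|^2\big\|_\infty^{\frac12}.$$
In \cite{JP}, the unit ball of $\BMO^c$ is defined as the $L_2$ closure of the set of weak limits along $\U$ of families $(x_\sigma)$ with $\lim_{\sigma,\U}\|x_\sigma\|_{BMO^c(\sigma)}\le1$. The question is whether this norm is equivalent on $\M$ to the limit of the discrete norms. We measure the jumps of $x\in L_2^\circ$ by
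$$J(x)=\inf\Big\{\lambda>0:\lim_{\sigma,\U}\sum_t\big\|(|d_t^\sigma x|-\lambda)_+\big\|_2^2=0\Big\}.$$

\begin{TheoC}
For every $x\in L_2^\circ$,
$$\max\big\{\|x\|_{\bmo^c},\tfrac12J(x)\big\}\le\|x\|_{\BMO^c}\le\big(\|x\|_{\bmo^c}^2+4J(x)^2\big)^{\frac12}.$$
For the Brownian filtration and every $a>0$, there is a bounded $x$ with $\|x\|_{\BMO^c}\le1$ and $\|x\|_{BMO^c(\sigma)}\ge a$ for all $\sigma\in\Sigma$.
\end{TheoC}

Thus the last question has a negative answer, already in the commutative case. Theorem C is elementary and independent of the other two. It gives an explicit form to the classical description of BMO as bmo with bounded jumps; a characterization of $\BMO^c$ is also derived in \cite{JP} from the Davis decomposition.

\section{{\bf Proof of Theorem A}}

We first collect some discrete estimates and express the conditioned norm in terms of weights. We then prove the correction lemma, from which the three parts of Theorem A follow. Products of unbounded operators are taken in the $*$-algebra of operators affiliated with $\M$.

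\subsection{Discrete estimates}
The quantities $\|\cdot\|_{H_1^c(\sigma)}$ and $\|\cdot\|_{h_1^c(\sigma)}$ are norms on $L_2^\circ$ bounded by $\|\cdot\|_2$; see \cite{J} for the triangle inequality in the conditioned case. For $x\in L_1^\circ$ we have
\begin{equation}\label{basic}
C^{-1}\|x\|_1\le\|x\|_{H_1^c(\sigma)}\le V_\sigma(x)\le2|\sigma|\,\|x\|_1 ,
\end{equation}
where $|\sigma|$ is the cardinality of $\sigma$. The first inequality is from \cite{PX}, and the others follow from the triangle inequality. If $\sigma\subset\sigma'$, then
\begin{equation}\label{mono}
\|x\|_{H_1^c(\sigma)}\le C\|x\|_{H_1^c(\sigma')}\quad\mbox{and}\quad V_\sigma(x)\le V_{\sigma'}(x).
\end{equation}
This monotonicity is from \cite{JP}. Its first part follows by applying \eqref{basic}, for the partition $\sigma'$, to the column matrix with entries $d_t^\sigma x$.

We shall use the Davis decomposition of Junge and Mei \cite{JM} and Perrin \cite{P}. It says that every $x\in L_1^\circ$ can be written, for each $\sigma$, as
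\begin{equation}\label{davis}
x=g+b\quad\mbox{with}\quad g\in L_2^\circ,\quad \|g\|_{h_1^c(\sigma)}+V_\sigma(b)\le C\|x\|_{H_1^c(\sigma)}.
\end{equation}
We may take $g$ in $L_2^\circ$ because $L_2^\circ$ is dense in $h_1^c(\sigma)$ and, by \eqref{basic}, the approximation error can be absorbed into $b$.

For $x\in L_1^\circ$, set
$$N_c(x)=\sup_\sigma\|x\|_{H_1^c(\sigma)}\quad\mbox{and}\quad N(x)=\sup_\sigma\|x\|_{H_1(\sigma)}.$$
Both are suprema of continuous norms on $L_1^\circ$, and both dominate $C^{-1}\|\cdot\|_1$. If $(x_n)\subset L_2^\circ$ is Cauchy for $N$ and $x$ is its limit in $L_1$, then
\begin{equation}\label{fatou}
N(x-x_n)\le\liminf_{m}N(x_m-x_n)\longrightarrow0.
\end{equation}
So the completion of $(L_2^\circ,N)$ embeds injectively into $L_1(\M)$, as the $N$-closure of $L_2^\circ$. The same holds for $N_c$. By \eqref{mono}, $N_c$ is equivalent to $\|\cdot\|_{\H_1^c}$. We recover the known fact that $\H_1^c$ is the $N_c$-closure of $L_2^\circ$ in $L_1^\circ$.

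\subsection{Weights and algebraic atoms}
A \emph{weight} on $\sigma$ is an increasing family $v=(v_t)$ of positive operators $v_t\in L_1(\M_{t^-})$ with bounded inverses. Its last term is $v_1$. For $y\in L_2^\circ$, put
$$\|y\|_v=\Big(\sum_t\big\|d_ty\,v_t^{-1/2}\big\|_2^2\Big)^{\frac12}.$$
The next two lemmas are versions of known facts. The weighted description of the conditioned norm comes from \cite{BCPY}, following \cite{PX}. The factorization in the proof of Lemma \ref{weights}ii is an algebraic atomic decomposition in the sense of \cite{HJP1,HJP2}.

\begin{lemma}\label{weights}
Let $v$ be a weight on $\sigma$ and let $y\in L_2^\circ$.
\begin{itemize}
\item[i)] Both $\|y\|_{H_1^c(\sigma)}$ and $\|y\|_{h_1^c(\sigma)}$ are at most $\tau(v_1)^{1/2}\|y\|_v$.
\item[ii)] For every projection $q\in\M$, we have $\|yq\|_1\le\tau(qv_1)^{1/2}\|y\|_v$.
\end{itemize}
\end{lemma}

\begin{proof}
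Put $a_t=d_ty\,v_t^{-1/2}$ and write $v_t^{1/2}=u_tv_1^{1/2}$ with contractions $u_t$. The squares of the two square functions have the form $v_1^{1/2}Xv_1^{1/2}$, where
$$X=\sum_tu_t^*|a_t|^2u_t\quad\mbox{or}\quad X=\sum_tu_t^*\E_{t^-}(|a_t|^2)u_t.$$
In both cases $\tau(X)\le\|y\|_v^2$. H\"older's inequality for $X^{1/2}v_1^{1/2}$ gives i).

For ii), put $v_0=0$ and define, for $s\in\sigma\setminus\{0\}$,
$$\beta_s=(v_s-v_{s^-})^{\frac12}\quad\mbox{and}\quad\alpha_s=\sum_{t\ge s}d_ty\,v_t^{-1}\beta_s.$$
Since $\sum_{s\le t}\beta_s^2=v_t$, we have $y=\sum_s\alpha_s\beta_s$. For $s\le t$ the operator $v_t^{-1}\beta_s$ is bounded and belongs to $\M_{t^-}$. Hence the terms of $\alpha_s$ are orthogonal in $L_2$, and
$$\sum_s\|\alpha_s\|_2^2=\sum_t\sum_{s\le t}\tau\big(d_ty\,v_t^{-1}\beta_s^2v_t^{-1}(d_ty)^*\big)=\|y\|_v^2.$$
Therefore $\|yq\|_1\le\sum_s\|\alpha_s\|_2\|\beta_sq\|_2\le\|y\|_v\,\tau(qv_1)^{1/2}$.
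\end{proof}

\begin{lemma}\label{canonical}
Let $g\in L_2^\circ$ and $A>\|g\|_{h_1^c(\sigma)}$. There is a weight $w$ on $\sigma$ such that $(w_t^2)$ is increasing, $\tau(w_1)\le A$ and $\|g\|_w^2\le2A$.
\end{lemma}

\begin{proof}
Put $w_0=\delta\1$ with $\delta=A-\|g\|_{h_1^c(\sigma)}$, and let $w_t\ge0$ be defined by
$$w_t^2=w_{t^-}^2+\E_{t^-}|d_tg|^2.$$
The square root is operator monotone, so $w$ is a weight. Also $\tau(w_1)\le\delta+\|g\|_{h_1^c(\sigma)}=A$. Finally,
$$\big\|d_tg\,w_t^{-1/2}\big\|_2^2=\tau\big((w_t^2-w_{t^-}^2)w_t^{-1}\big)=2\tau(w_t-w_{t^-})-\big\|(w_t-w_{t^-})w_t^{-1/2}\big\|_2^2,$$
and summing over $t$ gives $\|g\|_w^2\le 2A$.
\end{proof}

A weight $w$ on $\sigma$ extends to any $\sigma'\supset\sigma$ by assigning the value $w_t$ to all points of $\sigma'$ in $(t^-,t]$. By orthogonality this does not change $\|y\|_w$. The two lemmas then give the second monotonicity property of \cite{JP}. Namely, for $y\in L_2^\circ$ and $\sigma\subset\sigma'$, both $\|y\|_{H_1^c(\sigma')}$ and $\|y\|_{h_1^c(\sigma')}$ are at most $\sqrt2\|y\|_{h_1^c(\sigma)}$. In particular,
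\begin{equation}\label{mono2}
\|y\|_{\H_1^c}\le\sqrt2\,\|y\|_{\h_1^c}\quad\mbox{and}\quad\|y\|_{\h_1^c}\le\sqrt2\,\|y\|_{h_1^c(\sigma)}.
\end{equation}

As in \cite{JP,HJP2}, we pass to continuous time by combining monotonicity with Mazur's lemma. The latter says that continuous seminorms are weakly lower semicontinuous. Thus, if $(y_\sigma)$ is bounded in $L_2^\circ$ and $y$ is its weak limit along $\U$, then
\begin{equation}\label{lsc}
\|y\|_{\h_1^c}\le\lim_{\sigma,\U}\|y_\sigma\|_{\h_1^c},\qquad V(x-y)\le\lim_{\sigma,\U}V_\sigma(x-y_\sigma)\quad\mbox{for all } x\in L_1^\circ.
\end{equation}
For the second inequality, apply Mazur's lemma to each $V_{\sigma_0}$ and use \eqref{mono}.

\subsection{Correcting a decomposition}
The next lemma adds $L_2$ bounds to any given decomposition of a square integrable martingale.

\begin{lemma}\label{correct}
Let $\sigma\in\Sigma$ and let $x=g+k+b$ with $g,k,b\in L_2^\circ$. Assume that $\|g\|_{h_1^c(\sigma)}<A$ and $\|k\|_{h_1^r(\sigma)}<A$. Then $x=g'+k'+b'$, where the three terms belong to $L_2^\circ$, have $L_2$ norm at most $5\|x\|_2$, and satisfy
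$$\|g'\|_{h_1^c(\sigma)}\le5A,\qquad\|k'\|_{h_1^r(\sigma)}\le5A,\qquad V_\sigma(b')\le V_\sigma(b).$$
If $k=0$, we may take $k'=0$.
\end{lemma}

\begin{proof}
We may assume $x\ne0$. Let $w$ and $\widetilde w$ be the weights given by Lemma \ref{canonical} for $g$ and $k^*$. Put $\lambda=\|x\|_2^2/A$ and consider the projections
$$f_t=\chi_{(\lambda,\infty)}(w_t),\qquad e_t=\chi_{(\lambda,\infty)}(\widetilde w_t).$$
If $k=0$, take $e_t=0$ instead. These projections lie in $\M_{t^-}$, so multiplication by them preserves martingale differences. Define
$$g_0=\sum_td_tg\,(\1-f_t),\qquad k_0=\sum_t(\1-e_t)\,d_tk,\qquad\rho=x-g_0-k_0.$$
We have $\|g_0\|_2^2\le\lambda\|g\|_w^2\le2\|x\|_2^2$, and the same bound holds for $k_0$. Hence $\|\rho\|_2\le4\|x\|_2$. Now split $\rho$ into three blocks and set
$$g'=g_0+\sum_td_t\rho\,f_t,\qquad k'=k_0+\sum_te_t\,d_t\rho\,(\1-f_t),$$
$$b'=\sum_t(\1-e_t)\,d_t\rho\,(\1-f_t).$$
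These elements add up to $x$, and $k'=0$ when $k=0$.

Since $d_t\rho=d_tg\,f_t+e_t\,d_tk+d_tb$, we have $d_tb'=(\1-e_t)\,d_tb\,(\1-f_t)$. Thus $V_\sigma(b')\le V_\sigma(b)$. Also $\|b'\|_2\le\|\rho\|_2\le 4\|x\|_2$.

The two terms of $d_tg'$ have orthogonal right supports, and $f_t$ commutes with $w_t$. Therefore
$$\|g'\|_2^2\le\|g_0\|_2^2+\|\rho\|_2^2\le18\|x\|_2^2,\qquad\|g'\|_w^2\le\|g\|_w^2+\lambda^{-1}\|\rho\|_2^2\le18A.$$
Lemma \ref{weights}i gives $\|g'\|_{h_1^c(\sigma)}\le\sqrt{18}A\le5A$. The estimates for $k'$ follow in the same way from
$$(d_tk')^*=(d_tk)^*(\1-e_t)+(\1-f_t)(d_t\rho)^*e_t. \qedhere$$
\end{proof}

\subsection{Proof of Theorem Ai}
Let $(x_n)\subset L_2^\circ$ be Cauchy in $\h_1^c$ with $\|x_n\|_1\to0$. We must show that $\|x_n\|_{\h_1^c}\to0$. By \eqref{mono2} the sequence is Cauchy for $N_c$. So \eqref{fatou}, applied to $N_c$, gives $\delta_m=N_c(x_m)\to0$.

Fix $\varepsilon>0$, and let $n$ be so large that $\|x_n-x_m\|_{\h_1^c}<\varepsilon$ for all $m\ge n$. For each such $m$, choose a partition $\sigma$ with $\|x_n-x_m\|_{h_1^c(\sigma)}<\varepsilon$. Decompose $x_m=g+b$ according to \eqref{davis}. Then
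$$x_n=(x_n-x_m+g)+b,\qquad\|x_n-x_m+g\|_{h_1^c(\sigma)}<\varepsilon+C\delta_m,\qquad V_\sigma(b)\le C\delta_m.$$
By Lemma \ref{correct} with $k=0$ and \eqref{mono2}, we can write $x_n=g_m+b_m$ with
$$\|g_m\|_2\le5\|x_n\|_2,\qquad\|g_m\|_{\h_1^c}\le5\sqrt2\,(\varepsilon+C\delta_m),\qquad\|b_m\|_1\le C\delta_m.$$
The sequence $(g_m)$ is bounded in $L_2$ and tends to $x_n$ in $L_1$. Hence it tends to $x_n$ weakly in $L_2$. By Mazur's lemma, $\|x_n\|_{\h_1^c}\le5\sqrt2\,\varepsilon$. This holds for all large $n$, as required. \qed

\subsection{Proof of Theorems Aii and Aiii}
Let $0\neq x\in L_2^\circ$. For each $\sigma$, choose a decomposition $x=y+z$ with $\|y\|_{H_1^c(\sigma)}+\|z\|_{H_1^r(\sigma)}\le2N(x)$. Apply \eqref{davis} to $y$ and $z^*$, and then apply Lemma \ref{correct}. We obtain $x=g_\sigma+k_\sigma+b_\sigma$, where each term has $L_2$ norm at most $5\|x\|_2$ and
$$\|g_\sigma\|_{h_1^c(\sigma)}+\|k_\sigma\|_{h_1^r(\sigma)}+V_\sigma(b_\sigma)\le CN(x).$$
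Let $g,k,b$ be the weak limits in $L_2$ along $\U$. By \eqref{mono2} and \eqref{lsc}, they satisfy Theorem Aiii.

It follows that
$$\|x\|_{\H_1}\le\|g+b\|_{\H_1^c}+\|k\|_{\H_1^r}\le CN(x).$$
The reverse inequality $N(x)\le C\|x\|_{\H_1}$ follows from \eqref{mono}. Thus $\H_1$ is the completion of $(L_2^\circ,N)$, and Theorem Aii follows from \eqref{fatou}. \qed

\begin{remark}
The proof also shows that $L_2^\circ$ is dense in $\H_1^c\cap\H_1^r$. Given $x$ in this intersection, take $y_n,z_n\in L_2^\circ$ with $y_n\to x$ in $\H_1^c$ and $z_n\to x$ in $\H_1^r$. Then $N(y_n-z_n)\to0$. So $y_n-z_n=y_n'+z_n'$ with $y_n',z_n'\in L_2^\circ$ and $\|y_n'\|_{\H_1^c}+\|z_n'\|_{\H_1^r}\to0$. The elements $y_n-y_n'=z_n+z_n'$ tend to $x$ in both norms.
\end{remark}

\section{{\bf Proof of Theorem B}}

We now work with martingales which are only integrable, so Lemma \ref{correct} does not apply. We first approximate martingales of bounded variation. We then reduce the general case to this one by taking limits of truncated Davis decompositions.

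\subsection{Martingales of bounded variation}
The variation increases under refinement with constant one. This forces the large increments to have small total mass.

\begin{lemma}\label{variation}
Let $b\in\h_1^d$ and $\varepsilon>0$. There is $b'\in L_2^\circ$ with $V(b-b')\le4\varepsilon$. In particular, $\h_1^d\subset\H_1^c$.
\end{lemma}

\begin{proof}
Choose $\sigma_0$ with $V_{\sigma_0}(b)\ge V(b)-\varepsilon$, and write $\Delta_s=d_s^{\sigma_0}$. The finitely many operators $\Delta_sb$ are integrable. So there is $\lambda>0$ such that
$$\sum_s\|(\Delta_sb)e\|_1\le\varepsilon\quad\mbox{for every projection $e$ with }\tau(e)\le V(b)/\lambda.$$
For $\sigma\supset\sigma_0$, put
$$e_t=\chi_{(\lambda,\infty)}(|d_tb|),\qquad u_t=d_tb\,(\1-e_t),\qquad r_t=d_tb\,e_t,\qquad e=\bigvee_te_t.$$
Then $\|d_tb\|_1=\|u_t\|_1+\|r_t\|_1$, and $\tau(e)\le V(b)/\lambda$ by Chebyshev's inequality. Since $r_t(\1-e)=0$, the operator $(\Delta_sb)(\1-e)$ is the sum of the terms $u_t(\1-e)$ with $t$ in the interval of $\sigma_0$ ending at $s$. Hence
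$$V(b)-\varepsilon\le\sum_s\|\Delta_sb\|_1\le\varepsilon+\sum_t\|u_t\|_1\le\varepsilon+V(b)-\sum_t\|r_t\|_1.$$
This gives $\sum_t\|r_t\|_1\le2\varepsilon$.

Put $b_\sigma=\sum_t(u_t-\E_{t^-}u_t)$. Then $\|b_\sigma\|_2^2\le\sum_t\|u_t\|_2^2\le\lambda V(b)$. Moreover $d_t(b-b_\sigma)=r_t-\E_{t^-}r_t$, so $V_\sigma(b-b_\sigma)\le4\varepsilon$. By \eqref{lsc}, the weak limit $b'$ of $(b_\sigma)$ has the required property. The last assertion follows from $N_c\le V$.
\end{proof}

\subsection{Truncation of weights}
We need to split a weight into pieces which are again increasing. Spectral cutoffs do not preserve the operator order, so we use the functions
$$\psi_\lambda(u)=\frac2\pi\int_0^\lambda\frac{u^2}{u^2+r^2}\,dr=\frac2\pi\,u\arctan\frac\lambda u\qquad(u>0).$$
They increase with $\lambda$ from $\psi_0=0$ to $\psi_\infty(u)=u$, and they satisfy
\begin{equation}\label{psi}
\psi_\lambda(u)\le\min\{u,\lambda\},\qquad u-\psi_\lambda(u)\le u^2/\lambda.
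\end{equation}
The integral formula shows that $\psi_\lambda-\psi_\nu$ is an operator monotone function of $u^2$ whenever $0\le\nu<\lambda\le\infty$.

\begin{lemma}\label{truncation}
Let $g,A,w$ be as in Lemma \ref{canonical}. For $0\le\lambda<\infty$ and $R>0$, put
$$g^\lambda=\sum_td_tg\,w_t^{-1}\psi_\lambda(w_t),\qquad m(\lambda)=\tau(\psi_\lambda(w_1)),\qquad q_R=\chi_{[0,R]}(w_1).$$
Then $m$ is nondecreasing, $m\le A$ and $\tau(\1-q_R)\le A/R$. Moreover:
\begin{itemize}
\item[i)] $\|g^\lambda\|_2^2\le2\lambda A$.
\item[ii)] If $0\le\nu<\lambda$, then $\|g^\lambda-g^\nu\|_{h_1^c(\sigma)}$ and $\|g^\lambda-g^\nu\|_1$ are both at most $\big(2A(m(\lambda)-m(\nu))\big)^{1/2}$.
\item[iii)] If $\lambda>0$, $\sigma_0\subset\sigma$ and $s\in\sigma_0\setminus\{0\}$, then
$$\big\|d_s^{\sigma_0}(g-g^\lambda)\,q_R\big\|_1\le R\,(2A/\lambda)^{\frac12}.$$
\end{itemize}
\end{lemma}

\begin{proof}
The assertions on $m$ and $q_R$ follow from $\tau(w_1)\le A$. By \eqref{psi} we have $u^{-2}\psi_\lambda(u)^2\le\lambda/u$. Hence $\|g^\lambda\|_2^2\le\lambda\|g\|_w^2$, which gives i).

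Put $g^\infty=g$. For $0\le\nu<\lambda\le\infty$, let $v_t=(\psi_\lambda-\psi_\nu)(w_t)$. This family is increasing because $(w_t^2)$ is increasing. It is bounded below by a positive constant because $(w_t)$ is. So $v$ is a weight. Since $v_t$ commutes with $w_t$ and $v_t\le w_t$, we get
$$\|g^\lambda-g^\nu\|_v^2=\sum_t\big\|d_tg\,w_t^{-1}v_t^{1/2}\big\|_2^2\le\|g\|_w^2\le2A.$$
Now ii) follows from Lemma \ref{weights}, with $q=\1$ in its second part.

For iii), use the weight $v_t=(\psi_\infty-\psi_\lambda)(w_t)$. The element $d_s^{\sigma_0}(g-g^\lambda)$ is a partial sum of the $\sigma$-differences of $g-g^\lambda$, so its $\|\cdot\|_v$ norm is at most $(2A)^{1/2}$. By \eqref{psi}, $\tau(q_Rv_1)\le R^2/\lambda$. Lemma \ref{weights}ii completes the proof.
\end{proof}

\subsection{Limits of decompositions}
The next result replaces weak compactness at $p=1$. It is essential that the sum of the three terms does not depend on $\sigma$.

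\begin{proposition}\label{limit}
Let $x\in L_1^\circ$. Assume that $x=g_\sigma+k_\sigma+b_\sigma$ for every $\sigma\in\Sigma$, where $g_\sigma,k_\sigma\in L_2^\circ$ and
$$\|g_\sigma\|_{\h_1^c}<A,\qquad\|k_\sigma\|_{\h_1^r}<A,\qquad\lim_{\sigma,\U}V_\sigma(b_\sigma)\le D.$$
Then $x=g+k+b$ with $g\in\h_1^c$, $k\in\h_1^r$, $b\in\h_1^d$ and
$$\|g\|_{\h_1^c}\le2A,\qquad\|k\|_{\h_1^r}\le2A,\qquad V(b)\le D.$$
If all the $k_\sigma$ vanish, then $k=0$.
\end{proposition}

\begin{proof}
For each $\sigma$, choose $\sigma'\supset\sigma$ such that $\|g_\sigma\|_{h_1^c(\sigma')}<A$ and $\|k_\sigma\|_{h_1^r(\sigma')}<A$. Apply Lemma \ref{truncation} on $\sigma'$ to $g_\sigma$ and to $k_\sigma^*$. The first application gives elements $g_\sigma^\lambda$ and projections $q_{\sigma,R}$. The second gives elements $(k_\sigma^\lambda)^*$ and projections $p_{\sigma,R}$. Let $m_\sigma$ be the sum of the two functions $m$, and put
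$$\mu(\lambda)=\lim_{\sigma,\U}m_\sigma(\lambda),\qquad\eta(\nu)=\Big(2A\big(\sup_{\lambda<\infty}\mu(\lambda)-\mu(\nu)\big)\Big)^{\frac12}.$$
The function $\mu$ is nondecreasing and bounded, so $\eta(\nu)\to0$ as $\nu\to\infty$.

We first construct $g$ and $k$. By Lemma \ref{truncation}i, the families $(g_\sigma^\lambda)_\sigma$ and $(k_\sigma^\lambda)_\sigma$ have weak limits $g^\lambda$ and $k^\lambda$ in $L_2$ along $\U$. Lemma \ref{truncation}ii, \eqref{mono2} and \eqref{lsc} give
$$\|g^\lambda\|_{\h_1^c}\le2A,\qquad\|g^\lambda-g^\nu\|_{\h_1^c}\le\sqrt2\,\eta(\nu)\quad\mbox{for }\nu<\lambda.$$
Hence, as $\lambda\to\infty$, $g^\lambda$ converges in $\h_1^c$, and so in $L_1$, to an element $g$ of norm at most $2A$. In the same way $k^\lambda$ converges to $k\in\h_1^r$. If all the $k_\sigma$ vanish, so does $k$. Put $b=x-g-k$.

It remains to estimate $V(b)$. Fix a partition $\sigma_0$ with $n$ intervals and write $\Delta_s=d_s^{\sigma_0}$. Fix also $\nu,R>0$, and put $r_\sigma=x-g_\sigma^\nu-k_\sigma^\nu$. For every $\lambda>\nu$,
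$$r_\sigma=b_\sigma+(g_\sigma^\lambda-g_\sigma^\nu)+(k_\sigma^\lambda-k_\sigma^\nu)+(g_\sigma-g_\sigma^\lambda)+(k_\sigma-k_\sigma^\lambda).$$
Let $\sigma\supset\sigma_0$. We estimate the first term by \eqref{mono}, the next two by Lemma \ref{truncation}ii and $\|\Delta_sy\|_1\le2\|y\|_1$, and the last two by Lemma \ref{truncation}iii. This yields
$$\lim_{\sigma,\U}\sum_s\big\|p_{\sigma,R}\,(\Delta_sr_\sigma)\,q_{\sigma,R}\big\|_1\le D+4n\,\eta(\nu)+2nR\,(2A/\lambda)^{\frac12}.$$
The left side does not depend on $\lambda$, so we may drop the last term.

Next we remove the projections. We have
$$\big\|\Delta_sr_\sigma-p_{\sigma,R}(\Delta_sr_\sigma)q_{\sigma,R}\big\|_1\le\big\|(\1-p_{\sigma,R})\Delta_sr_\sigma\big\|_1+\big\|(\Delta_sr_\sigma)(\1-q_{\sigma,R})\big\|_1.$$
Both complementary projections have trace at most $A/R$. The operator $\Delta_sr_\sigma$ is the sum of the fixed element $\Delta_sx\in L_1(\M)$ and an element of $L_2$ norm at most $2(2\nu A)^{1/2}$. Hence the right side tends to $0$ as $R\to\infty$, uniformly in $\sigma$. We conclude that
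$$\lim_{\sigma,\U}V_{\sigma_0}(r_\sigma)\le D+4n\,\eta(\nu).$$
Since $r_\sigma\to x-g^\nu-k^\nu$ weakly in $L_1$, Mazur's lemma gives
$$V_{\sigma_0}(x-g^\nu-k^\nu)\le D+4n\,\eta(\nu).$$
Letting $\nu\to\infty$, we obtain $V_{\sigma_0}(b)\le D$. As $\sigma_0$ was arbitrary, $V(b)\le D$.
\end{proof}

\subsection{Proof of Theorems Bi, Bii and Biv}
Assume that $0<N_c(x)<\infty$. By \eqref{davis} and \eqref{mono2}, Proposition \ref{limit} applies with $k_\sigma=0$ and $A=D=CN_c(x)$. Thus $x\in\h_1^c+\h_1^d$, with norm at most $CN_c(x)$. Together with \eqref{mono2} and Lemma \ref{variation}, this gives the bounded inclusions
$$\{x:N_c(x)<\infty\}\subset\h_1^c+\h_1^d\subset\H_1^c\subset\{x:N_c(x)<\infty\}.$$

If $0<N(x)<\infty$, apply \eqref{davis} to the column part and to the adjoint of the row part of an almost optimal decomposition in $H_1(\sigma)$. Proposition \ref{limit} now gives the first of the bounded inclusions
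$$\{x:N(x)<\infty\}\subset\h_1^c+\h_1^r+\h_1^d\subset\H_1^c+\H_1^r\subset\H_1\subset\{x:N(x)<\infty\}.$$
The second follows as before. The third follows from the definition of $\H_1$, and the last holds because $\H_1$ is the $N$-closure of $L_2^\circ$. This proves Theorems Bii and Biv and the equivalence in Theorem Bi.

Finally, let $x\in\H_1^c$ and $y\in L_2^\circ$. For every projection $e$, the triangle inequality for the column $(d_tx\,e)_t$ gives
$$\|S_\sigma(x)e\|_1\le N_c(x-y)+\|y\|_2\,\tau(e)^{\frac12}.$$
We can make $N_c(x-y)$ arbitrarily small. Hence $\sup_\sigma\|S_\sigma(x)e\|_1\to0$ as $\tau(e)\to0$, which is uniform integrability. \qed

\subsection{Proof of Theorem Biii}
If $x\in\h_1^c$, such a sequence exists by the definition of the completion. Conversely, let $x_n\to x$ in $L_1$, and let $A>\sqrt2\sup_n\|x_n\|_{h_1^c(\sigma_n)}$. By \eqref{mono2}, $\|x_n\|_{\h_1^c}<A$ for all $n$. Given $\sigma$, use \eqref{basic} to choose $n$ with $V_\sigma(x-x_n)\le1/|\sigma|$. Put $g_\sigma=x_n$, $k_\sigma=0$ and $b_\sigma=x-x_n$. Proposition \ref{limit} applies with $D=0$. So $b=0$, and $x=g\in\h_1^c$ has norm at most $2A$. \qed

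\section{{\bf Proof of Theorem C}}

We compare $\BMO^c$ with a closed convex subset of $L_2^\circ$, and then compute an example.

\subsection{The norm formula}
The $L_2$ distance from $z\in L_2(\M)$ to the ball of radius $\lambda$ in $\M$ equals $\|(|z|-\lambda)_+\|_2$. The lower bound follows by comparing generalized singular values, and the distance is attained by truncating $|z|$ in the polar decomposition. Hence
$$F_\lambda(x)=\lim_{\sigma,\U}\Big(\sum_t\big\|(|d_t^\sigma x|-\lambda)_+\big\|_2^2\Big)^{\frac12}$$
is a limit of distances to convex sets. It is therefore convex and $1$-Lipschitz on $L_2^\circ$. Also, $\|x\|_{\bmo^c}$ is the supremum of the continuous seminorms $\|(x-\E_sx)c\|_2$ over $0\le s\le1$ and $c\in\M_s$ with $\|c\|_2\le1$. So
$$K=\{x\in L_2^\circ:\|x\|_{\bmo^c}\le1,\ F_2(x)=0\}$$
is convex and closed, and thus weakly closed.

Suppose that $\|y\|_{BMO^c(\sigma)}\le1$. For $t\in\sigma$ and $t^-\le s\le t$,
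$$\E_s|y-\E_sy|^2+|\E_sy-\E_{t^-}y|^2=\E_s|y-\E_{t^-}y|^2\le\1.$$
It follows that $\|y\|_{\bmo^c}\le1$ and that $\|d_s^{\sigma'}y\|_\infty\le2$ for every $\sigma'\supset\sigma$. So $y\in K$. Since $K$ is weakly closed, it contains the unit ball of $\BMO^c$. This proves the lower estimate.

For the upper estimate, let $\lambda>J(x)$. Write $d_tx=u_t|d_tx|$ for the polar decomposition, and put
$$c_t=u_t\min\{|d_tx|,\lambda\},\qquad x_\sigma=\sum_t(c_t-\E_{t^-}c_t).$$
Then $\|x-x_\sigma\|_2^2\le\sum_t\|d_tx-c_t\|_2^2$, which tends to $0$ along $\U$. We also have $\|d_tx_\sigma\|_\infty\le2\lambda$ and $\E_{t^-}|d_tx_\sigma|^2\le\E_{t^-}|c_t|^2\le\E_{t^-}|d_tx|^2$. Therefore
$$\E_t|x_\sigma-\E_{t^-}x_\sigma|^2=|d_tx_\sigma|^2+\sum_{r>t}\E_t|d_rx_\sigma|^2\le4\lambda^2\1+\E_t|x-\E_tx|^2.$$
Hence $\|x\|_{\BMO^c}^2\le4\lambda^2+\|x\|_{\bmo^c}^2$, and we let $\lambda$ decrease to $J(x)$.

\subsection{The counterexample}
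Let $(B_t)$ be a standard Brownian motion with its usual filtration. Let $T$ be its exit time from $(-a,a)$, and put $x=B_{T\wedge1}$. Then $x$ is bounded and $\|x\|_{\bmo^c}\le1$. By optional stopping and Jensen's inequality, $\|d_tx\|_4^4\le\|B_t-B_{t^-}\|_4^4=3(t-t^-)^2$. So, for every $\lambda>0$,
$$\sum_t\big\|(|d_tx|-\lambda)_+\big\|_2^2\le\frac{3}{\lambda^2}\max_t(t-t^-).$$
This tends to $0$ along $\U$. Thus $J(x)=0$ and $\|x\|_{\BMO^c}\le1$.

On the other hand, let $t_1$ be the first nonzero point of any partition $\sigma$. The event $T\le t_1$ has positive probability, so
$$\|x\|_{BMO^c(\sigma)}\ge\|B_{T\wedge t_1}\|_\infty=a.$$
This completes the proof of Theorem C. \qed

\end{document}
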